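\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The supercritical Gelfand problem in the plane]{Infinitely many solutions for the supercritical Gelfand problem in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
$$-\Delta u=\la f(u)\ \text{in }\Omega,\qquad u=0\ \text{on }\partial\Omega,$$
where $\Omega\subset\R^2$ and $f$ grows like $e^{u^p}$ with $p>2$.

Let $\Omega$ be a generic simply connected domain, or any smooth domain that is symmetric and convex with respect to both axes. We prove that the branch of solutions starting from $u=0$ converges to a singular solution, and that along it $\la$ crosses its limit $\la_*$ infinitely often.

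Hence there are infinitely many classical solutions for $\la=\la_*$. This was previously known for the disc.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the number of solutions of the Gelfand problem
\begin{equation}\label{p}
-\Delta u=\la f(u),\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^2$ is a bounded $C^3$ domain and $\la>0$. Solutions are classical unless we say otherwise. We assume that $f\in C^2([0,\infty))$ is positive on $(0,\infty)$, that $f(0)>0$ or $f'(0)>0$, that $f$ is smooth for large $u$, and that for some $p>2$
\begin{equation}\label{f}
\frac{d^j}{du^j}\big(\ln f(u)-u^p\big)=o(u^{p-j})\quad\text{as }u\to\infty,\qquad j=0,1,2,\dots
\end{equation}
The models are $e^{u^p}$ and $ue^{u^p}$. This growth is supercritical for the Trudinger--Moser inequality.

In 1973 Joseph--Lundgren \cite{jl} described the case $f(u)=e^u$ in a ball of dimension $3\le n\le9$. The branch of solutions oscillates around a value $\la_*$, for which there are infinitely many solutions. Without radial symmetry, Dancer \cite{da} and Figalli--Zhang \cite{fz} found infinitely many bifurcation or turning points on the branch.

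The planar theory is more recent. In the disc, McLeod--McLeod \cite{mm} observed that large solutions undergo a ``bouncing process'', Fujishima--Ioku--Ruf--Terraneo \cite{firt} constructed singular solutions, and Kumagai \cite{k1} obtained infinitely many turning points. Naimen \cite{n1,n2} and Kikuchi--Kumagai \cite{kk} proved that the branch oscillates, so that in the disc \eqref{p} has infinitely many solutions for one value of $\la$. All these works use the radial ODE.

For nonradial planar domains, Kumagai \cite{k2} showed that solutions with bounded Morse index are bounded, which again yields infinitely many bifurcation or turning points. This does not force many solutions for a common $\la$. Del Pino--Guerra--Musso \cite{dgm} constructed towers of finitely many bubbles in doubly symmetric domains when $p$ is close to $2$. To our knowledge, the following question has remained open.

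\smallskip
{\em (Q)\quad If $\Omega$ is not a disc, is there a value of $\la$ for which \eqref{p} has infinitely many solutions?}
\smallskip

We answer it for every $p>2$ and for two classes of domains. We say that a property holds for a \emph{generic} simply connected domain if it holds for $\Phi(\mathbb D)$, for a residual set of $C^3$ embeddings $\Phi$ of the closed unit disc $\overline{\mathbb D}$ into $\R^2$.

\begin{thm}\label{main}
Assume that either
\begin{itemize}
\item[(G)] $\Omega$ is a generic simply connected domain, or
\item[(S)] $\Omega$ is symmetric about both coordinate axes and convex in both coordinate directions.
\end{itemize}
Then there is a continuous curve $(\la_s,u_s)$, $s>0$, of solutions of \eqref{p}, with $\|u_s\|_\infty\to0$ as $s\to0$ and $\|u_s\|_\infty\to\infty$ as $s\to\infty$, which has the following properties.
\begin{itemize}
\item[(i)] As $s\to\infty$, $\la_s\to\la_*>0$ and $u_s\to u_*$ in $H^1_0(\Omega)$. The function $u_*$ solves \eqref{p} with $\la=\la_*$ away from one point $\xi\in\Omega$, near which $u_*(x)\sim(-2\ln|x-\xi|)^{1/p}$.
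\item[(ii)] The difference $\la_s-\la_*$ takes both signs for arbitrarily large $s$.
\end{itemize}
In particular, \eqref{p} has infinitely many solutions for $\la=\la_*$, and the number of solutions tends to infinity as $\la\to\la_*$.
\end{thm}

The proof starts from an idea of Grossi--Pistoia \cite{gp} for the sinh-Poisson equation. They superpose bubbles which solve \emph{different} singular Liouville problems
\begin{equation}\label{lim}
-\Delta w=|y|^{\al-2}e^w\quad\text{in }\R^2,\qquad\int_{\R^2}|y|^{\al-2}e^w<\infty .
\end{equation}
Each bubble sees the faster ones as a Dirac mass, and this mass fixes its exponent. In \cite{gp} the signs alternate and $\al_{k+1}=\al_k+4$. Here all the bubbles are positive, the exponents decrease to $0$, and the tower is infinite. In the disc this tower was found by Naimen \cite{n1}, and the recurrence for its exponents appears heuristically in \cite{mm}.

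We use the tower in two ways. First, a large solution lies above the singular one at each bubble and below it between two bubbles, so the circular mean of their difference has many zeros. Second, since $\al_k\to0$, the linearized potential is small outside the first few bubbles. Hence the radial mode dominates and these zeros are simple. As the tower grows, new zeros can enter only from outside, and this makes $\la_s$ oscillate. We thus obtain a nonradial substitute for the intersection number method of \cite{mi,n1}.

The assumptions (G) and (S) ensure that the solutions form a curve and that the singular limit is nondegenerate. We do not know whether Theorem \ref{main} holds in every simply connected domain.

Section \ref{s2} defines the exponents. Section \ref{s3} estimates the mass of large solutions in small balls, and Section \ref{s4} identifies the tower. Section \ref{s5} contains the linear theory, and Section \ref{s6} the proof of Theorem \ref{main}. Two auxiliary results are proved in the Appendix.

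\section{The bubbles and the choice of the exponents}\label{s2}
For $\al,\delta>0$ put
$$w^\al_\delta(y):=\ln\frac{2\al^2\delta^\al}{(\delta^\al+|y|^\al)^2},\qquad D^\al_\delta(y):=|y|^{\al-2}e^{w^\al_\delta(y)}.$$
The density $D^\al_\delta$ has mass $4\pi\al$, half of which lies in $\{|y|<\delta\}$. For $0<\al<2$ the functions $w^\al_\delta$ are all the solutions of \eqref{lim}, by \cite{pt}. For $\al=2$ the same is true up to translations, by \cite{cl}.

We write $g:=\ln f$, $F(u):=\int_0^uf$, $q(u):=pu^{p-1}$ and $b:=1-\frac1p\in(\frac12,1)$. By \eqref{f}, $f'\sim qf$ and $F\sim f/q$ at infinity. At distance $r=e^{-t}$ from a peak, the natural height and the natural mass are
$$\si(t):=(2t)^{1/p},\qquad\om(t):=\frac1{q(\si(t))}=\frac{\si'(t)}2=\frac{\si(t)}{2pt}.$$
We set $\si_r:=\si(\ln\frac1r)$ and $\om_r:=\om(\ln\frac1r)$. Note that $\om_{Rr}\sim\om_r$ as $r\to0$ for fixed $R$, and that $\om_r/\sqrt r$ is decreasing for small $r$. For $0<\theta<1$ and small $r$,
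\begin{equation}\label{low}
f(u)+|f'(u)|+F(u)\le r^{-2+2c}\quad\text{if }0\le u\le\theta\si_r,\qquad 2c:=1-\theta^p .
\end{equation}

\begin{lemma}\label{alfa}
For $\al\in(0,2]$ there is a unique $\theta=\theta(\al)\in(0,1)$ with $(2+\al)(1-\theta^p)=2p(1-\theta)$. The number $\al^+:=2-(2+\al)\theta^{p-1}$ depends continuously on $\al$, and $0<\al^+<\al$. The sequences
\begin{equation}\label{rec}
\al_1:=2,\quad\al_{k+1}:=\al_k^+,\qquad h_1:=1,\quad h_{k+1}:=\theta(\al_k)h_k
\end{equation}
decrease to $0$.
\end{lemma}
\begin{proof}
Let $M(\theta)$ be the mean of $x^{p-1}$ over $[\theta,1]$. It increases from $1/p<1/2$ to $1$, and the definitions read $2+\al=2/M$ and $2-\al^+=2\theta^{p-1}/M$. So $\theta$ exists, is unique, and $\al^+>0$. Moreover
$$\al-\al^+=\frac4M\Big(\frac{1+\theta^{p-1}}2-M\Big)>0,$$
because $x^{p-1}$ is strictly convex. Hence $\al_k\downarrow0$. As $\al\to0$ we have $1-\theta\sim\al/(p-1)$ and $\al-\al^+=O(\al^2)$. Thus $\al_k\ge c/k$ and $h_k\to0$.
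\end{proof}

The recurrence describes chords of the curve $\tau^{1/p}$. Let $\Gamma$ be affine, with $\Gamma(\tau_1)=\tau_1^{1/p}$ and $2p\tau_1^b\Gamma'=2+\al$. Then $\Gamma$ meets the curve again at
\begin{equation}\label{chord}
\tau_2=\theta(\al)^p\tau_1,\qquad\text{and there}\quad 2p\tau_2^b\Gamma'=2-\al^+ .
\end{equation}

\section{Estimate of the local mass}\label{s3}
In this section and the next, $\Omega$ is any simply connected $C^3$ domain, and $(\la_n,u_n)$ are solutions of \eqref{p} with $\|u_n\|_\infty\to\infty$. Constants do not depend on $n$. We put $\mu_n:=\la_nf(u_n)\,dx$ on $\Omega$.

By Proposition \ref{small}, $\la_n\ge c>0$. Testing \eqref{p} with the first eigenfunction $\varphi_1$ gives $\la_n\le C$ and $\int(u_n+f(u_n))\varphi_1\le C$. We also use the boundary estimate of \cite{dln}, which in the plane requires only $f\ge0$: in a fixed neighbourhood of $\partial\Omega$, any solution satisfies $u\le C\int u\varphi_1$. Therefore $u_n$ and $\nabla u_n$ are bounded near $\partial\Omega$, and $\mu_n(\Omega)+\int F(u_n)\le C$. It follows that
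\begin{equation}\label{rep}
\nabla u_n(x)=-\frac1{2\pi}\int\frac{x-y}{|x-y|^2}\,d\mu_n(y)+O(1)\quad\text{in }\Omega,
\end{equation}
because the remainder is harmonic and is bounded on $\partial\Omega$.

Let $X$ be a Lipschitz vector field. We insert \eqref{rep} into the identity $\int X\cdot\nabla u_n\,d\mu_n=-\la_n\int F(u_n)\dv X$ and symmetrize, as is usual in vortex dynamics. This gives
\begin{equation}\label{vir}
\iint K_X\,d\mu_n\,d\mu_n=4\pi\la_n\int_\Omega F(u_n)\dv X+O(\|X\|_\infty),
\end{equation}
where $K_X(x,y):=(X(x)-X(y))\cdot(x-y)/|x-y|^2$.

\begin{lemma}\label{up}
As $r\to0$, uniformly in $n$ and $x$,
\begin{equation}\label{mass}
\mu_n(B(x,r))\le(8\pi+o(1))\om_r,\qquad\int_{|y-x|\ge r}\frac{d\mu_n(y)}{|y-x|}\le C\frac{\om_r}r .
\end{equation}
\end{lemma}
\begin{proof}
Take the centre as the origin, and let $X$ be the nearest point projection onto $\overline B(0,2r)$. Then $K_X\ge0$. Also $\dv X=2$ in this ball and $\dv X=2r/|y|$ outside it. We claim that
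$$K_X(x,y)\ge\tfrac12\dv X(y)\quad\text{if }|x|\le r.$$
For $|y|<2r$ this is an equality. Otherwise put $e=y/|y|$, $a=x/(2r)$ and $a'=x/|y|$. Then
$$K_X(x,y)=\frac{2r}{|y|}\,\frac{(e-a)\cdot(e-a')}{|e-a'|^2},\qquad|a-a'|\le\tfrac12-|a'|\le\tfrac12|e-a'|,$$
and the claim follows.

Let $I:=\int\dv X\,d\mu_n\ge2\mu_n(B(0,r))$ and fix $\theta<1$. Where $u_n\ge\theta\si_r$ we have $F(u_n)\le(\theta^{1-p}+o(1))\om_rf(u_n)$. The remaining set contributes $O(r^c)$ to the right side of \eqref{vir}: use \eqref{low} for $|y|<r^{1-c}$, and $\dv X\le2r^c$ elsewhere. Hence
$$\tfrac12\mu_n(B(0,r))\,I\le4\pi(\theta^{1-p}+o(1))\om_rI+O(r^c).$$
We may assume $I\ge\om_r$. Dividing by $I$ and letting $\theta\to1$ gives the first estimate. The second follows by summing over dyadic annuli.
\end{proof}

We next select the peaks, in the manner of \cite{dr,dh}. Put
$$V_n:=\la_nq(u_n)f(u_n),\qquad\rho_n:=V_n^{-1/2},$$
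and fix a large $K$. Consider the critical points $y$ of $u_n$ with $u_n(y)\ge K$. Among them we repeatedly choose a highest one which satisfies $|y-x|\ge\rho_n(y)$ for all the points $x$ already chosen. This produces a finite set $Z_n$ with two properties:
\begin{itemize}
\item[(Z1)] $|x-x'|\ge\rho_n(x)$ for distinct $x,x'\in Z_n$;
\item[(Z2)] for each critical point $y$ with $u_n(y)\ge K$ there is $x\in Z_n$ with $u_n(x)\ge u_n(y)$ and $|x-y|<\rho_n(y)$.
\end{itemize}
Fix a small $r_0>0$, and let $d_n$ be the minimum of $r_0$ and the distances between points of $Z_n$. Put $R_n(y):=\min_{x\in Z_n}(|y-x|+\rho_n(x))$.

\begin{lemma}\label{point}
We have $R_n^2V_n\le C$ in $\Omega$. If $0<r\le\min\{R_n(y),r_0\}$, then
\begin{equation}\label{grad}
r^2f(u_n(y))+r|\nabla u_n(y)|\le C\om_r .
\end{equation}
\end{lemma}
\begin{proof}
Let $y_n$ maximize $\dist(\cdot,Z_n)^2V_n$, and suppose that the maximum tends to infinity. Put $\gamma_n=u_n(y_n)$ and $r_n=\rho_n(y_n)$, so that $\gamma_n\sim\si_{r_n}$. The functions $q(\gamma_n)(u_n(y_n+r_ny)-\gamma_n)$ vanish at $0$ and are at most $o(1)$ on compact sets. By Harnack's inequality, a subsequence converges in $C^1_{loc}$ to a solution of $-\Delta w=e^w$ with a maximum at $0$. Its mass is finite by Lemma \ref{up}, so the maximum is strict by \cite{cl}. Thus $u_n$ has a critical point within $o(r_n)$ of $y_n$. By (Z2), $\dist(y_n,Z_n)=O(r_n)$, a contradiction.

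Now let $x\in Z_n$, and let $y$ maximize $u_n$ on $\overline B(x,\rho_n(x)/2)$. If $y$ lies on the boundary of this ball, the previous bound and (Z1) give $V_n(y)\le CV_n(x)$. If $y$ is interior, (Z1) and (Z2) give either $u_n(y)=u_n(x)$ or $\rho_n(y)>\rho_n(x)/2$. This proves $R_n^2V_n\le C$.

The bound on $f(u_n)$ follows from this where $u_n\ge\si_r/2$, and from \eqref{low} elsewhere. Since $R_n$ is $1$-Lipschitz, the gradient bound then follows from \eqref{rep} and \eqref{mass}.
\end{proof}

For $x\in Z_n$ let $v_n(t)$ be the mean of $u_n$ on $\partial B(x,e^{-t})$. Since $2\pi v_n'(t)=\mu_n(B(x,e^{-t}))$, this function is increasing and concave. Fix $\eps>0$. By Lemmas \ref{up} and \ref{point} and by \eqref{low}, for $t\ge\max\{t_\eps,\ln(2/d_n)\}$ we have
\begin{equation}\label{v}
v_n\le(1+\eps)\si,\qquad v_n'\le(2+\eps)\si',\qquad-v_n''\le e^{-c_\eps t}\ \text{ where }v_n\le(1-\eps)\si .
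\end{equation}

\begin{lemma}\label{down}
There are $c,r_1>0$ such that $\mu_n(B(x,r))\ge c\,\om_r$ whenever $x\in Z_n$ and $\rho_n(x)/2\le r\le\min\{r_1,d_n/2\}$.
\end{lemma}
\begin{proof}
Since $p>2$, we can fix $\eps$ with
$$c_0:=1-2\eps-\frac{2+\eps}p>0,\qquad c_1:=(1-\eps)2^{1/p}-1-\eps>0.$$
Write $\rho=\rho_n(x)$, $T=\ln(2/\rho)$ and $t=\ln(1/r)\le T$. By \eqref{grad}, $|u_n-u_n(x)|\le C\om_\rho$ in $B(x,\rho/2)$. Moreover $u_n(x)\sim\si_\rho$ as $\rho\to0$. Hence $v_n(T)\ge(1-\eps)\si(T)$ and $v_n'(T)\ge c\,\om(T)$. If $T\le2t$, the claim follows by concavity.

Otherwise let $t'$ be the first point of $[2t,T]$ at which $v_n\ge(1-\eps)\si$. By \eqref{v}, for $r_1$ small,
$$(1+\eps)\si(2t)\ge v_n(2t)\ge v_n(t')-t'v_n'(t')-1\ge c_0\si(t').$$
Thus $t'\le Ct$, and $v_n'(t)\ge(v_n(t')-v_n(t))/t'\ge c_1\si(t)/(Ct)$.
\end{proof}

\section{The tower and its limit}\label{s4}
We first show that the only profiles are those of Section \ref{s2}.

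\begin{lemma}\label{prof}
Let $x_n\in Z_n$ and $r_n\to0$, with $r_n\le d_n$ and $\rho_n(x_n)=O(r_n)$. Put
$$w_n(y):=\frac{u_n(x_n+r_ny)}{\om_{r_n}},\qquad D_n:=-\Delta w_n .$$
Along a subsequence, and up to additive constants, $w_n$ converges in $C^2_{loc}(\R^2\setminus\{0\})$ to a radial function $w$. Either $-\Delta w$ is a Dirac mass, or
$$-\Delta w=2\pi(2-\al)\boldsymbol\delta_0+D^\al_\delta\quad\text{for some }\al\in(0,2],\ \delta>0 .$$
If $r_n=\rho_n(x_n)$, then $\al=2$ and the convergence holds in $C^2_{loc}(\R^2)$. Moreover, $\inf_nd_n>0$.
\end{lemma}
\begin{proof}
\emph{Step 1: passage to the limit.} The sets $(Z_n-x_n)/r_n$ are $1$-separated. We may assume that they converge locally, and that $\rho_n/r_n$ has a limit in $[0,\infty]$ along each convergent sequence of their points. Let $A$ be the set of limit points for which this limit is $0$.

By Lemma \ref{point}, $\nabla w_n$, $D_n$ and $\nabla D_n$ are locally bounded off $A$. So, up to constants, $w_n\to w$ in $C^2_{loc}(\R^2\setminus A)$, and
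$$D_n\,dy\rightharpoonup\nu=\sum_{a\in A}m_a\boldsymbol\delta_a+D\,dy.$$
Lemmas \ref{up} and \ref{down} give $\nu(\R^2)\le8\pi$ and $m_a\ge c$, so $A$ is finite. By \eqref{rep} and \eqref{mass},
$$\nabla w(y)=-\frac1{2\pi}\int\frac{y-y'}{|y-y'|^2}\,d\nu(y').$$

Suppose $D\not\equiv0$. Then $u_n(x_n+r_ny)\sim\si_{r_n}$ at one point, and hence locally uniformly off $A$. So $\nabla\ln D_n=(1+o(1))\nabla w_n$, and we can normalize $w$ so that $D=e^w$. In all cases
$$\la_nr_n^2F(u_n(x_n+r_ny))/\om_{r_n}^2\to D(y)\quad\text{locally uniformly off }A.$$
Indeed, when $D\equiv0$ the left side is at most $CD_n+o(1)$, by \eqref{low}.

\smallskip
\emph{Step 2: $A$ has at most one point.} Let $X\in C_c^\infty$ be constant near each point of $A$, and put $K_X=0$ on the diagonal. Then $K_X$ is bounded and continuous $\nu\otimes\nu$-almost everywhere. We rescale \eqref{vir}, control the tails by \eqref{mass}, and obtain $\iint K_X\,d\nu\,d\nu=4\pi\int D\dv X$. Take
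$$X(y)=\zeta(y/k)\Big(y-\sum_{a\in A}\zeta(k(y-a))(y-a)\Big),$$
where $\zeta$ is a cut-off function equal to $1$ near $0$, and let $k\to\infty$. With $m=\sum m_a$ and $m'=\int D$, dominated convergence gives
\begin{equation}\label{poh}
(m+m')^2-\sum_am_a^2=8\pi m' .
\end{equation}

We claim that $(m+m')^2-m^2\ge8\pi m'$. We may assume $D=e^w$, and we follow Ding's argument in \cite{cl}. The function $w$ tends to $+\infty$ at $A$. It tends to $-\infty$ at infinity, by the small mass estimate of \cite{bm}. For almost every $h$ put
$$M(h):=m+\int_{\{w>h\}}e^w=\int_{\{w=h\}}|\nabla w|.$$
The coarea formula and the isoperimetric inequality give $-(M^2)'\ge8\pi e^h|\{w>h\}|$. Integration in $h$ proves the claim. With \eqref{poh} it yields $m^2\le\sum m_a^2$, so $A$ has at most one point.

\smallskip
\emph{Step 3: conclusion.} If $A=\emptyset$, then $D(0)>0$ because $\rho_n(x_n)=O(r_n)$, and $w$ is a translate of some $w^2_\delta$. If $A=\{a\}$ and $D\not\equiv0$, then $m_a<4\pi$ because $e^w$ is integrable. In this case $w+\frac{m_a}{2\pi}\ln|y-a|$ is locally bounded by \cite{bm}, and it solves \eqref{lim} centred at $a$, with $\al=2-m_a/2\pi$. If $D\equiv0$, then $w$ is a logarithm.

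In each case $w$ is radial about some point and has no critical point elsewhere. Every limit point of $(Z_n-x_n)/r_n$ lies in $A$ or is critical for $w$. So $0$ is the only such point, and it is the centre.

Finally, suppose $d_n\to0$ along a subsequence. Take $r_n=d_n$ and $x_n$ in a closest pair, as (Z1) allows. Then there are two limit points, a contradiction.
\end{proof}

Now fix $x_n\in Z_n$ with $u_n(x_n)\to\infty$, and let $v_n$ be the circular mean about $x_n$. Put
$$T_n:=\tfrac12u_n(x_n)^p\sim\ln\frac1{\rho_n(x_n)},\qquad\beta_n:=\frac{v_n'}\om,\qquad Y_n:=\frac{\la_ne^{-2t}f(v_n)}\om .$$

\begin{prop}\label{tower}
{\rm(i)} For every $k$ there are $t_{k,n}\sim h_k^pT_n$ such that, at the scale $r_n=e^{-t_{k,n}}$, $D_n\to D^{\al_k}_1$ in $\R^2\setminus\{0\}$. In particular $Y_n(t_{k,n})\to\al_k^2/2$.

{\rm(ii)} If $\tau\in(0,1)$ is none of the numbers $h_k^p$, then $\lim v_n(\tau T_n)/\si(\tau T_n)<1$.

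{\rm(iii)} If $t_n\to\infty$ and $t_n=o(T_n)$, then $v_n(t_n)\sim\si(t_n)$, $\beta_n(t_n)\to2$ and $Y_n(t_n)\to0$.
\end{prop}
\begin{proof}
\emph{Step 1: an almost conserved quantity.} As $t,n\to\infty$, the oscillation of $u_n$ on $\partial B(x_n,e^{-t})$ is $o(\om(t))$. This follows from Lemma \ref{prof} when $\rho_n(x_n)=O(e^{-t})$, and from \eqref{grad} at smaller radii. The functions $\beta_n$ and $Y_n$ are bounded. With $E_n:=-v_n''/\om\ge0$ we have
$$\beta_n'=-E_n+\frac bt\beta_n,\qquad Y_n'=\Big(g'(v_n)\om\beta_n-2+\frac bt\Big)Y_n .$$
Where $v_n\ge(1-\eps)\si$, we have $E_n=(1+o(1))Y_n$ and $g'(v_n)\om=1+O(\eps)$. Elsewhere $E_n$, $Y_n$ and $Y_n'$ are exponentially small. Therefore
\begin{equation}\label{H}
H_n:=\tfrac12(\beta_n-2)^2+Y_n\quad\text{satisfies}\quad|H_n'|\le\frac Ct+o(1)E_n .
\end{equation}
Also $\int_t^{2t}E_n\le v_n'(t)/\om(2t)\le C$.

\smallskip
\emph{Step 2: a reflection law.} Let $t_n\to\infty$. Along a subsequence, $v_n(\tau t_n)/\si(t_n)$ converges locally uniformly on $(0,\infty)$ to a concave function $\Gamma(\tau)$. By \eqref{v}, $\Gamma\le\tau^{1/p}$, and $\Gamma$ is locally affine where $\Gamma<\tau^{1/p}$. Moreover $\beta_n(\tau t_n)\to\beta(\tau):=2p\tau^b\Gamma'(\tau)$ wherever $\Gamma'$ exists.

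By Step 1, $Y_n(\tau t_n)\to0$ in $L^1_{loc}$, and we may assume that $H_n(\tau t_n)$ converges locally uniformly to a continuous function $H$. Thus $H=\frac12(\beta-2)^2$ almost everywhere. At a contact point, where $\Gamma(\tau)=\tau^{1/p}$, we have $\beta(\tau-)\ge2\ge\beta(\tau+)$. Hence
\begin{equation}\label{refl}
\beta(\tau-)=2+\al,\qquad\beta(\tau+)=2-\al,\qquad\al:=\sqrt{2H(\tau)} .
\end{equation}

\smallskip
\emph{Step 3: proof of {\rm(i)} and {\rm(ii)}.} Take $t_n=T_n$. Then $\Gamma=1$ on $[1,\infty)$, so \eqref{refl} holds at $\tau=1$ with $\al=2$. By \eqref{chord}, \eqref{refl} and induction, $\Gamma$ is on $(0,1]$ the polygon inscribed in the curve $\tau^{1/p}$ at the points $h_k^p$, and $H(h_k^p)=\al_k^2/2$. This limit does not depend on the subsequence, and (ii) follows.

Since $\beta$ jumps across $2$ at $h_k^p$, there are $t_{k,n}\sim h_k^pT_n$ with $\beta_n(t_{k,n})=2$. At these points $Y_n=H_n\to\al_k^2/2$. By \eqref{grad} this forces $\rho_n(x_n)=O(r_n)$, so Lemma \ref{prof} gives a limit $D^\al_\delta$. The condition $\beta_n=2$ says that $-\Delta w$ has mass $4\pi$ in the unit disc, so $\delta=1$. The limit of $Y_n$ then gives $\al=\al_k$.

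\smallskip
\emph{Step 4: proof of {\rm(iii)}.} Now Lemma \ref{down} gives $\beta\ge c$ on $(0,\infty)$. Suppose that $\Gamma<\tau^{1/p}$ somewhere. A line with positive slope must meet the curve further to the right. At that contact point \eqref{refl} holds with $0<\al\le2-c$, and another chord starts there. Repeating this, we obtain numbers $\al^{(j)}\in(0,2)$ with $(\al^{(j+1)})^+=\al^{(j)}$. They increase to a fixed point of $\al\mapsto\al^+$, which contradicts Lemma \ref{alfa}. Hence $\Gamma=\tau^{1/p}$ and $H=0$.
\end{proof}

We call \emph{germ} a solution $u$ of $-\Delta u=f(u)$ in a punctured neighbourhood of $0$ such that, as $|x|=e^{-t}\to0$,
$$|x||\nabla u|=O(\om),\qquad|x|^2f'(u)\to0,\qquad v\sim\si,\qquad v'\sim\si',$$
where $v(t)$ is the circular mean of $u$.

\begin{prop}\label{limit}
Along a subsequence, $\la_n\to\la_*>0$ and $u_n\to u_*$ in $H^1_0(\Omega)$ and in $C^2_{loc}(\overline\Omega\setminus S)$, where $S\subset\Omega$ is finite and nonempty. For each $\xi\in S$, the function $u_*(\xi+x/\sqrt{\la_*})$ is a germ.
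\end{prop}
We call such a pair $(\la_*,u_*)$ a \emph{singular limit}.
\begin{proof}
Since $\inf d_n>0$, the sets $Z_n$ have bounded cardinality. Pass to a subsequence along which their points and heights converge, and let $S$ be the set of limits of the points where $u_n\to\infty$. By Lemma \ref{point}, $u_n$ is locally bounded off $S$. At a small distance $r$ from $Z_n$ we have $|\nabla u_n|\le C\om_r/r$. This bound is square integrable because $2b>1$, and the convergence follows. For the last statement, take any $t_j\to\infty$ and apply Proposition \ref{tower}(iii) along indices $n_j$ that increase fast enough.
\end{proof}

\section{The linear theory}\label{s5}
Near a point $\xi$ we use the coordinates $x=\xi+e^{-t}(\cos\vartheta,\sin\vartheta)$. Consider
\begin{equation}\label{cyl}
w_{tt}+w_{\vartheta\vartheta}+Qw=0\quad\text{for }t_0\le t\le t_1,\qquad|Q|\le\kappa^2,\quad\kappa:=\tfrac1{30}.
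\end{equation}
Write $w=\bar w(t)+w^\perp$, where $\bar w$ is the mean in $\vartheta$. Let $\|\cdot\|$ be the norm of $L^2(d\vartheta/2\pi)$, let $\Lambda:=|\partial_\vartheta|$, and put
$$z:=(\kappa^2\bar w^2+\bar w'^2)^{1/2},\qquad y_\pm:=\|(\partial_t\pm\Lambda)w^\perp\|,\qquad N:=z+y_++y_- .$$
Both $\|w^\perp\|$ and $\|w^\perp_t\|$ are at most $(y_++y_-)/2$. The next lemma is an invariant cone argument of the type used in \cite{mz}.

\begin{lemma}\label{cone}
Let $w$ solve \eqref{cyl}. Assume either that $t_1<\infty$ and $y_+(t_1)\le z(t_1)$, or that $t_1=\infty$ and $N=O(e^{t/4})$. Then:
\begin{itemize}
\item[(i)] $y_+\le z+y_-$ and $N(t)\le2e^{(t-t_0)/5}N(t_0)$;
\item[(ii)] if $z>y_-$ at some point, then $z>y_-$ at all later points;
\item[(iii)] if $t_1=\infty$ and $z\le y_-$ everywhere, then $N=O(e^{-4t/5})$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\|Qw\|\le\kappa N$, and $\Lambda\ge1$ on functions of mean zero. Hence
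$$y_+'\ge y_+-\kappa N,\qquad y_-'\le-y_-+\kappa N,\qquad|z'|\le2\kappa N .$$
It follows that $e^{-t/2}(y_+-z-y_-)$ is nondecreasing. By the assumption at $t_1$ it is nonpositive. Thus $N\le2(z+y_-)$ and $(z+y_-)'\le6\kappa(z+y_-)$, which proves (i). Next, $(y_--z)'\le-\frac12(y_--z)$, which proves (ii). In case (iii) we have $N\le4y_-$ and $y_-'\le-(1-4\kappa)y_-$.
\end{proof}

\begin{lemma}\label{rigid}
Any two germs differ by $O(|x|^{3/4})$.
\end{lemma}
\begin{proof}
If $u$ is a germ, then $u_\vartheta$ is a bounded solution of \eqref{cyl} for large $t$, and its $z$ vanishes. By Lemma \ref{cone}(iii), $u-v$ and its first derivatives in $(t,\vartheta)$ are $O(e^{-4t/5})$. Hence $v''+e^{-2t}f(v)=O(e^{-4t/5})$, and Proposition \ref{ode} applies.
\end{proof}

Germs exist, as one sees by applying Proposition \ref{limit} to radial solutions in the disc. We fix one and call it $U$. The last proof shows that
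\begin{equation}\label{gradU}
\nabla U(x)=\frac{\om_{|x|}}{|x|}\Big(-2\frac x{|x|}+o(1)\Big).
\end{equation}

We now scale $\la$ away and consider $-\Delta u=f(u)$ in $\cO=\sqrt\la\,\Omega$, with $f$ extended to a function in $C^2(\R)$. Let $S=\{\xi_1,\dots,\xi_m\}\subset\cO$, where $m\ge0$. Choose radial cut-off functions $\chi_j$ with small disjoint supports, equal to $1$ near closed discs $B_j$ centred at $\xi_j$. Define
\begin{align*}
\mathrm H&:=\{w\in H^2_{loc}(\overline\cO\setminus S):\ w=0\text{ on }\partial\cO,\ e^{t/2}w\in H^2(dt\,d\vartheta)\text{ near each }\xi_j\},\\
\mathrm L&:=\{h\in L^2_{loc}(\overline\cO\setminus S):\ e^{-3t/2}h\in L^2(dt\,d\vartheta)\text{ near each }\xi_j\}.
\end{align*}
Under the pairing $\int\psi h\,dx$, the dual $\mathrm L^*$ is given by the condition $e^{-t/2}\psi\in L^2(dt\,d\vartheta)$. Since $\frac12$ is not an integer, $\Delta:\mathrm H\to\mathrm L$ is Fredholm \cite{lm}. It is injective, and its cokernel is spanned by the Green functions with poles in $S$. So its index is $-m$.

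An \emph{$m$-solution} is a solution $u$ in $\cO\setminus S$ such that $u-\sum\chi_jU(\cdot-\xi_j)\in\mathrm H$, $u_\nu\not\equiv0$ on $\partial\cO$, and
$$\mathcal F_j(u):=\int_{\partial B_j}\Big(u_\nu\nabla u-\tfrac12|\nabla u|^2\nu+F(u)\nu\Big)=0,\qquad j=1,\dots,m.$$
Here $\nu$ is the outer normal. The integrand is the flux of a tensor which is divergence free on solutions, so $\mathcal F_j$ vanishes on classical solutions. By Proposition \ref{limit}, Lemma \ref{rigid} and elliptic estimates, every singular limit is, after scaling, an $m$-solution with $m\ge1$.

For an $m$-solution put $L:=-\Delta-f'(u)$. Since $e^{-2t}f'(u)\to0$, the operator $L:\mathrm H\to\mathrm L$ is a compact perturbation of $-\Delta$ and has index $-m$. Write
$$[\phi,\psi]_j:=\int_{\partial B_j}(\phi\psi_\nu-\psi\phi_\nu).$$
An integration by parts along the circle shows that the derivative of $\mathcal F_j$ at $u$ is $w\mapsto[\nabla u,w]_j$. Since $\mathcal F_j$ does not change when $u$ is slightly translated,
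\begin{equation}\label{tt}
[\partial_1u,\partial_2u]_j=0 .
\end{equation}
For a vector field $X$ which is constant near each $B_j$, define
$$\mathcal L(w,X):=\big(L(w-X\cdot\nabla u),\,[\nabla u,w]_1,\dots,[\nabla u,w]_m\big)\in\mathrm L\times\R^{2m}.$$
Note that $L(X\cdot\nabla u)=0$ in each $B_j\setminus\{\xi_j\}$.

When $m=1$ we drop the index $j$, and for $\ell\in\R$ and $c\in\R^2$ we put
$$X_{\ell,c}:=\ell(1-\chi)x+\chi c.$$
We call a $1$-solution \emph{nondegenerate} if $(w,\ell,c)\mapsto\mathcal L(w,X_{\ell,c})$ is injective on $\mathrm H\times\R^3$. This does not depend on how the field interpolates between $c$ and $\ell x$, since a change can be absorbed into $w$. In case (S) we only require injectivity for $c=0$ and $w$ even in both variables.

\begin{prop}\label{nd}
Assume {\rm(G)} or {\rm(S)}. Then the solutions $(\la,u)$ of \eqref{p} form a one-dimensional manifold. There are at most countably many singular limits. Each of them has exactly one singular point and is nondegenerate.
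\end{prop}
\begin{proof}
\emph{Step 1: the equation in a fixed domain.} Fix $\cO$ and $S$. For $\Psi$ close to the identity in $C^3(\overline\cO,\R^2)$ and small $(\ell,c)\in\R\times\R^{2m}$, put
$$\widetilde\Psi:=\Big(1-\sum\chi_j\Big)(1+\ell)\Psi+\sum\chi_j\,(x+c_j).$$
This is a diffeomorphism onto $(1+\ell)\Psi(\cO)$ and a translation near each $B_j$. Let $\widetilde\Delta$ be the pull-back of the Laplacian by $\widetilde\Psi$. The $m$-solutions in $(1+\ell)\Psi(\cO)$ with singular points $\xi_j+c_j$ correspond to the zeros of
$$\mathcal G(u,\ell,c,\Psi):=\big(-\widetilde\Delta u-f(u),\,\mathcal F_1(u),\dots,\mathcal F_m(u)\big)\in\mathrm L\times\R^{2m}.$$
Here $u$ ranges over the open subset $\{u_\nu\not\equiv0\}$ of $\sum\chi_jU(\cdot-\xi_j)+\mathrm H$.

Elements $w$ of $\mathrm H$ are $O(e^{-t/2})$, while $e^{-2t}f''(U+w)=O(t^b)$. So $\mathcal G$ is $C^1$, and for $m=0$ it is $C^2$. At a zero, transported to the image domain, its derivative is $\mathcal L(w,X)$, where $X$ is the variation of $\widetilde\Psi$. The partial derivative in $(u,\ell,c)$ is Fredholm of index $1-m$.

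\smallskip
\emph{Step 2: case {\rm(G)}.} We vary the domain as in \cite{st,he}, and first show that the full derivative is onto. Its range is closed. Let $(\psi,e_1,\dots,e_m)\in\mathrm L^*\times\R^{2m}$ annihilate it. If $w$ vanishes near $S$, then $[\nabla u,w]_j=-\int_{B_j}\nabla u\,Lw$. Hence
$$\widetilde\psi:=\psi-\sum_j1_{B_j}\,e_j\cdot\nabla u$$
solves $L\widetilde\psi=0$ in $\cO\setminus S$ and vanishes on $\partial\cO$. Fields $X$ supported near $\partial\cO$ give $\int_{\partial\cO}(X\cdot\nu)u_\nu\widetilde\psi_\nu=0$. So $\widetilde\psi_\nu=0$ on an arc, and $\widetilde\psi=0$ by unique continuation. By \eqref{gradU}, $1_{B_j}e_j\cdot\nabla u$ belongs to $\mathrm L^*$ only if $e_j=0$. Thus all $e_j$ vanish, and so does $\psi$.

We now use the transversality theorem \cite[Chapter 5]{he}. It concerns a $C^k$ map between separable Banach spaces whose full derivative is onto, and whose partial derivative is Fredholm of index less than $k$, at every zero. It states that for a residual set of parameters the partial derivative is onto at every zero.

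Countably many charts as in Step 1 cover all choices of $\Phi$, $\la$ and $S$. So for generic $\Omega$ the partial derivative is onto at every $m$-solution in every $\sqrt\la\,\Omega$. For $m=0$ this gives the manifold, since positivity is an open condition by Hopf's lemma. For $m\ge2$ the index is negative, so there are no $m$-solutions. For $m=1$ the partial derivative is an isomorphism. Hence the $1$-solutions are nondegenerate and isolated in each chart, so there are at most countably many.

\smallskip
\emph{Step 3: case {\rm(S)}.} By moving planes \cite{gnn,bn}, every solution of \eqref{p} is even in both variables, and $\partial_iu<0$ where $x_i>0$. Thus singular limits have $S=\{0\}$. They inherit both properties, by the strong maximum principle. We use Step 1 with even functions, $c=0$, $\Psi$ the identity, and no condition on $\mathcal F$. The index is again $1-m$, so it is enough to prove surjectivity.

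An element of the cokernel is an even $\psi\in\mathrm L^*$ with
\begin{equation}\label{cok}
L\psi=0\ \text{ in }\cO\setminus S,\qquad\psi=0\ \text{ on }\partial\cO,\qquad\int_{\partial\cO}(x\cdot\nu)u_\nu\psi_\nu=0 .
\end{equation}
We adapt the nodal argument of \cite{hk,dgp}. Let $\mathcal N$ be a component of $\{\psi\ne0\}\setminus\{0\}$. Suppose that $\mathcal N\subset\cO^+:=\cO\cap\{x_1>0\}$, and put $\psi_0:=\psi1_{\mathcal N}$. For Lipschitz $\eta$ vanishing near $0$,
\begin{equation}\label{cacc}
\int\big(|\nabla(\eta\psi_0)|^2-f'(u)\eta^2\psi_0^2\big)=\int|\nabla\eta|^2\psi_0^2 .
\end{equation}
The function $\psi_0$ vanishes on half of each circle. So for $\eta=\eta(t)$ supported at large $t$, Poincar\'e's inequality in $\vartheta$ gives
$$\int\big((1-\kappa^2)\eta^2-\eta'^2\big)\psi_0^2\,dt\,d\vartheta\le0.$$
As $\psi\in\mathrm L^*$, we may take for $\eta$ a fixed cut-off function times $e^{-3(t-R)_+/4}$. Letting $R\to\infty$ shows that $\psi_0\in L^2(dt\,d\vartheta)$.

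Now take $\eta=1$ outside $\{t>R\}$ and $\eta=0$ for $t>R+1$. The right side of \eqref{cacc} tends to $0$. The function $\zeta=-\partial_1u$ is a positive solution of $L\zeta=0$ in $\cO^+$. By Picone's identity, the left side is at least $\int\zeta^2|\nabla(\eta\psi_0/\zeta)|^2$. So $\psi_0$ is a nonzero multiple of $\zeta$ in $\cO^+$. This is impossible, since $\zeta\not\equiv0$ on $\partial\cO\cap\{x_1>0\}$.

The same argument applies to the other half domains. Hence every component meets both axes and, being symmetric, contains a Jordan curve around $0$. Two disjoint curves of this kind are nested, so at most one component reaches $\partial\cO$. Thus $\psi_\nu$ does not change sign. Since $(x\cdot\nu)u_\nu<0$, \eqref{cok} gives $\psi_\nu=0$, and $\psi=0$ by unique continuation.
\end{proof}

\section{A winding argument and the proof of the main theorem}\label{s6}
\begin{proof}[Proof of Theorem \ref{main}]
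\emph{Step 1: the curve and its limit.} The solutions of small norm form a single half arc. If $f(0)>0$, this follows from the implicit function theorem. If $f(0)=0$, it follows from bifurcation from the simple first eigenvalue. By Proposition \ref{nd}, the component which contains this arc is a curve $(\la_s,u_s)$, $s>0$, which leaves every compact set of solutions as $s\to\infty$. A bounded sequence of solutions has a subsequence which converges to a solution or to $u=0$. Hence $\|u_s\|_\infty\to\infty$.

By Proposition \ref{limit}, the curve is relatively compact in $\R\times H^1_0(\Omega)$ as $s\to\infty$. Its limit set is therefore connected, and it consists of singular limits. Being countable, it is one point $(\la_*,u_*)$. This proves (i). After a dilation of $\Omega$ we may assume $\la_*=1$.

\smallskip
\emph{Step 2: comparison with the singular solution.} For large $s$, the function $u_s$ has a unique maximum point $x_s$. Indeed, by (Z2) all maximum points lie in the first bubble at $\xi$. That bubble converges in $C^2_{loc}$ to a function with a single critical point, which is nondegenerate. So $x_s$ is continuous in $s$, and $x_s\to\xi$.

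Put $\ell_s:=\sqrt{\la_s}-1$, $c_s:=\sqrt{\la_s}\,x_s-\xi$, $T_s:=\frac12\|u_s\|_\infty^p$, and
$$\widetilde u_s(x):=u_s\Big(\frac{x+X_{\ell_s,c_s}(x)}{\sqrt{\la_s}}\Big),\qquad w_s:=\widetilde u_s-u_* .$$
Then $\widetilde u_s$ has its maximum at $\xi$, solves $-\Delta u=f(u)$ near $B$, and satisfies $\mathcal F(\widetilde u_s)=0$. Moreover $w_s=0$ on $\partial\Omega$, and
\begin{equation}\label{ws}
-\Delta w_s-\Big(\int_0^1f'(u_*+aw_s)\,da\Big)w_s=(\widetilde\Delta-\Delta)\widetilde u_s,
\end{equation}
where $\widetilde\Delta$ is the pull-back of $\Delta$ by $x+X_{\ell_s,c_s}$. The right side vanishes near $B$ and is $O(|\ell_s|+|c_s|)$.

By Proposition \ref{tower}(iii) and \eqref{grad}, we can fix a large $t_0$ and a small $\tau>0$ such that $w_s$ solves \eqref{cyl} for $t_0\le t\le t_1(s):=\tau T_s$. We choose $\tau$ different from all the $h_k^p$. Proposition \ref{tower}(ii) gives
\begin{equation}\label{end}
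\bar w_s(t_1(s))\to-\infty .
\end{equation}
On the other hand, $y_+(t_1(s))\to0$ by \eqref{grad}. Hence Lemma \ref{cone} applies to $w_s$ for large $s$.

Consider the quantity $e^{-2t}f(v)/\om$, where $v$ is a circular mean. For $\widetilde u_s$ it tends to $\al_k^2/2$ at the $k$-th bubble, while for $u_*$ it tends to $0$. So $\bar w_s>0$ at each bubble. Between two bubbles $\bar w_s$ takes negative values, by Proposition \ref{tower}(ii). Since $h_k\to0$, for each fixed $t$,
\begin{equation}\label{zeros}
\text{the number of zeros of $\bar w_s$ in $[t,t_1(s)]$ tends to infinity as }s\to\infty .
\end{equation}

\smallskip
\emph{Step 3: these zeros are simple.} Let $\mathcal K$ be the vector space of triples $(w,\ell,c)$, with $w\in H^2_{loc}(\overline\Omega\setminus\{\xi\})$, such that
$$L(w-X_{\ell,c}\cdot\nabla u_*)=0,\quad w=0\text{ on }\partial\Omega,\quad[\nabla u_*,w]=0,\quad N=O(e^{t/4}).$$
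In case (S) we also require $w$ to be even and $c=0$, as is true of $w_s$ and $c_s$. Put
$$|(w,\ell,c)|:=|\ell|+|c|+\|w\|_{L^2(\Omega\setminus B(\xi,e^{-t_0-1}))} .$$
By interior estimates and Lemma \ref{cone}(i), $N(t)\le Ce^{t/5}|(w,\ell,c)|$. This holds for elements of $\mathcal K$, and for $(w_s,\ell_s,c_s)$ when $t\le t_1(s)$.

Elliptic estimates now have two consequences, in the topology of $C^1_{loc}(\overline\Omega\setminus\{\xi\})\times\R^3$. First, the unit sphere $\Sigma$ of $\mathcal K$ is compact. Second, the normalized triples
$$\mathbf w_s:=\frac{(w_s,\ell_s,c_s)}{|(w_s,\ell_s,c_s)|}$$
are relatively compact as $s\to\infty$. Passing to the limit in \eqref{ws} and in $\mathcal F(\widetilde u_s)-\mathcal F(u_*)=0$, we see that their limit points lie in $\Sigma$.

Every element of $\Sigma$ satisfies $z>y_-$ somewhere. Otherwise $w\in\mathrm H$ by Lemma \ref{cone}(iii), which contradicts nondegeneracy. By compactness and Lemma \ref{cone}(ii), there is $t_2$ such that $z(t_2)>y_-(t_2)$ on all of $\Sigma$. In particular the linear map
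$$\Pi:\mathcal K\to\mathbb C,\qquad\Pi(w,\ell,c):=\bar w(t_2)+i\bar w'(t_2),$$
is injective. The inequality $z(t_2)>y_-(t_2)$ also holds for $w_s$ when $s$ is large. Lemma \ref{cone}(ii) then gives
$$\bar w_s(t)+i\bar w_s'(t)\ne0\quad\text{for }s\ge s_0,\ t_2\le t\le t_1(s).$$

\smallskip
\emph{Step 4: the winding.} Let $\Theta(s,t)$ be a continuous argument of $\bar w_s+i\bar w_s'$ on this simply connected set. By \eqref{end}, $\Theta(s,t_1(s))$ is bounded. At a zero of $\bar w_s$ we have $\partial_t\Theta=-1$. So $\Theta(s,\cdot)$ crosses each level in $\frac\pi2+\pi\mathbb Z$ at most once, and only downwards. By \eqref{zeros},
$$\Theta(s,t_2)\to+\infty\quad\text{as }s\to\infty .$$
Hence $\bar w_s(t_2)+i\bar w_s'(t_2)$ points in any prescribed direction along some sequence $s\to\infty$. It follows that $\Pi$ is bijective, and that \emph{every} element of $\Sigma$ is a limit point of $\mathbf w_s$.

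\smallskip
\emph{Step 5: some element of $\mathcal K$ has $\ell\ne0$.} Suppose not. Let $(w_1,0,c_1)=\Pi^{-1}(1)$ and $(w_2,0,c_2)=\Pi^{-1}(i)$. The functions $\phi_j=w_j-\chi\,c_j\cdot\nabla u_*$ solve $L\phi_j=0$ and vanish on $\partial\Omega$. So $[\phi_1,\phi_2]=0$ by Green's formula. By \eqref{tt} and the definition of $\mathcal K$, this gives $[w_1,w_2]=0$.

Since $Lw_j=0$ in $B\setminus\{\xi\}$, we may compute this bracket on the circle $t=t_2$. There $z=\kappa$ for $w_1$, $z=1$ for $w_2$, and $y_++y_-\le3z$ for both. Hence
$$\frac{|[w_1,w_2]|}{2\pi}\ge1-\|w_1^\perp\|\,\|\partial_tw_2^\perp\|-\|w_2^\perp\|\,\|\partial_tw_1^\perp\|\ge1-\frac92\kappa>0,$$
a contradiction.

Since $\Sigma=-\Sigma$, it contains elements with $\ell>0$ and elements with $\ell<0$. By Step 4, $\ell_s=\sqrt{\la_s}-1$ takes both signs for arbitrarily large $s$. This proves (ii). The curve is injective, so the last assertions of the theorem follow from the intermediate value theorem.
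\end{proof}

\section{Appendix}
The first result says that the radial part of a germ is unique up to exponentially small terms.

\begin{prop}\label{ode}
Suppose that $v$ and $\widetilde v$ both satisfy, as $t\to\infty$,
$$v\sim\si,\quad v'\sim\si',\quad e^{-2t}f(v)=o(\om),\quad v''+e^{-2t}f(v)=O(e^{-4t/5}).$$
Then $v-\widetilde v=O(e^{-3t/4})$.
\end{prop}
\begin{proof}
Call a function $v_*$ \emph{regular} if $v_*\sim\si$, $v_*'\sim\si'$, and $A:=e^{-2t}f(v_*)$ satisfies $A\sim2b\om/t$ and $tA'/A\to-1-b$.

\smallskip
\emph{Step 1: comparison with a regular function.} Put $d:=v-v_*$ and
$$P(t,x):=e^{-2t}\big(F(v_*+x)-F(v_*)-f(v_*)x\big),\qquad R:=d''+P_x(t,d).$$
We claim that for large $t$
\begin{equation}\label{lyap}
t^{2b}\big(d'^2+P(t,d)\big)\le C\sup_{t'\ge t}t'^{\,2b+2}R(t')^2 .
\end{equation}
We have $d=o(\si)$, $d'=o(\om)$ and $P(t,d)\le e^{-2t}F(v)+A|d|=o(\om^2)$. Since $P_x=A(e^{g(v_*+x)-g(v_*)}-1)$, we also have, at $x=d$,
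\begin{equation}\label{P}
\frac ct\min\{d^2,\om|d|\}\le P\le dP_x,\qquad\text{and so}\quad\frac{d^2}{t^2}=o(P).
\end{equation}
For $x=o(\si)$, \eqref{f} gives $tv_*'\,(g'(v_*+x)-g'(v_*))=(b+o(1))\,x\,g'(v_*+x)$. Therefore
$$tP_{xt}=-(1+b+o(1))P_x+(b+o(1))xP_{xx}.$$
Both $P_x$ and $xP_{xx}$ have the sign of $x$. Integrating from $0$ to $d$, we get $tP_t=-(1+2b)P+(b+o(1))dP_x$.

Let $\mathcal H:=t^{2b}\big(\frac12d'^2+P-\frac{dd'}{2t}\big)$. By \eqref{P}, it is comparable to the left side of \eqref{lyap}, and it tends to $0$. Differentiation gives
$$t^{1-2b}\mathcal H'=\big(b-\tfrac12\big)\Big(d'^2-\frac{dd'}t\Big)+\big(b+\tfrac12+o(1)\big)dP_x-P+\Big(td'-\frac d2\Big)R .$$
Since $b>\frac12$, \eqref{P} yields $t\mathcal H'\ge c\mathcal H-Ct^{2b+2}R^2$. Integrating $(t^{-c}\mathcal H)'$ from $t$ to $\infty$ proves \eqref{lyap}.

\smallskip
\emph{Step 2: $v$ is regular.} Define
$$v_0:=g^{-1}(2t),\qquad l_j:=\ln(-v_j''),\qquad v_{j+1}:=g^{-1}(2t+l_j)\quad(j=0,1).$$
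By \eqref{f}, each derivative of $v_0$ is asymptotic to the same derivative of $\si$. Let $\mathcal S^a$ be the class of functions whose $j$-th derivative is $O(t^{a-j})$ for all $j$. We obtain successively
$$l_0\in\mathcal S^{1/2},\quad v_1-v_0\in\mathcal S^{1/2-b},\quad l_1-l_0\in\mathcal S^{-1/2},\quad v_2-v_1\in\mathcal S^{-1/2-b}.$$
Since $e^{-2t}f(v_2)=-v_1''$, the function $v_2$ is regular and $v_2''+e^{-2t}f(v_2)=O(t^{-b-5/2})$. With $v_*=v_2$, \eqref{lyap} and \eqref{P} give $d'=O(\om t^{-3/2})$ and $d=O(\om/t)$. Hence $g(v)-g(v_2)$ tends to $0$, and its derivative is $o(1/t)$. So $v$ is regular.

\smallskip
\emph{Step 3: conclusion.} We apply Step 1 to $\widetilde v$, with $v_*=v$. Now $R=O(e^{-4t/5})$, and the claim follows from \eqref{lyap} and \eqref{P}.
\end{proof}

The second result keeps large solutions away from $\la=0$. Let $\mathcal B$ be the Beurling transform, the isometry of $L^2(\mathbb C)$ with $\mathcal B\partial_{\bar z}=\partial_z$. We use Astala's inequality \cite[Corollary 1.7]{as}, rescaled to a disc containing $\Omega$. It gives a constant $C_0>|\Omega|$ such that
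\begin{equation}\label{ast}
\int_\Omega|\mathcal B1_E|\le|E|\ln\frac{C_0}{|E|}\quad\text{for all measurable }E\subset\Omega .
\end{equation}

\begin{prop}\label{small}
If $\Omega$ is simply connected and $\la$ is small, then every solution of \eqref{p} satisfies $\|u\|_\infty\le1$.
\end{prop}
\begin{proof}
Let $a\ge0$ be the solution of $-\Delta a=\la f(a)$, $a|_{\partial\Omega}=0$, with $\|a\|_{C^1}=O(\la)$. If $f(0)=0$, then $a=0$. Put
$$w:=u-a,\qquad G:=F(u)-F(a)-f(a)w,\qquad J:=\big(f(u)-f(a)-f'(a)w\big)\nabla a,$$
so that $\nabla G=(f(u)-f(a))\nabla w+J$. We show that
$$\mathcal E:=\int|\nabla w|^2=\la\int w(f(u)-f(a))$$
vanishes.

Fix $2<2\gamma<p'<p$ and a large $K$, and put $G_1:=G1_{\{w>K\}}$. Where $w\le K$, the functions $G$, $J$ and $w(f(u)-f(a))$ are bounded in modulus by $C_Kw^2$. Where $w>K$, both $|J|$ and $p'G\ln(1+G)$ are at most $w(f(u)-f(a))$, and $J$ carries the factor $|\nabla a|=O(\la)$. Hence
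\begin{equation}\label{G}
\begin{gathered}
p'\la\int G_1\ln(1+G_1)\le(1+C_K\la)\mathcal E,\\
\la\int(|G|+|J|)\le(\eps_K+C_K\la)\mathcal E,
\end{gathered}
\end{equation}
where $\eps_K\to0$ as $K\to\infty$.

Let $\varphi:\Omega\to\mathbb D$ be a Riemann map and $X:=\varphi/\varphi'$. This field is conformal, and $X\cdot\nu>0$ on $\partial\Omega$. Pohozaev's identity reads
$$\frac12\int_{\partial\Omega}(X\cdot\nu)|\nabla w|^2=\la\int(G\dv X+X\cdot J).$$
So $\int_{\partial\Omega}|\nabla w|^2\le C\la\int(|G|+|J|)$.

Extend all functions by zero. The equation for $w$ gives
$$\partial_{\bar z}(4w_z^2)=-2\la\partial_zG+\mathfrak m,$$
where $\mathfrak m$ is a measure on $\overline\Omega$ with total variation at most $C\la\int|J|+C\int_{\partial\Omega}|\nabla w|^2$. We convolve with $1/(\pi z)$ and integrate the modulus over $\Omega$. Since $\|G-G_1\|_{L^2}\le C_K\mathcal E$, we get
\begin{equation}\label{E}
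\mathcal E\le2\la\int_\Omega|\mathcal BG_1|+(C\eps_K+C_K\la)\mathcal E .
\end{equation}

Let $A(h):=|\{G_1>h\}|$. By \eqref{ast}, $\int_\Omega|\mathcal BG_1|\le\int_0^\infty A\ln(C_0/A)\,dh$. The levels with $A(h)\ge C_0(1+h)^{-\gamma}$ contribute at most $\gamma\int G_1\ln(1+G_1)$. At the other levels,
$$A\ln(C_0/A)\le CA^{1-\eps}\le CA(0)^\eps(1+h)^{-\gamma(1-2\eps)},$$
which is integrable for small $\eps$. Moreover $A(0)^\eps\le\|w\|^2_{L^{2/\eps}}\le C\mathcal E$. By \eqref{G} and \eqref{E},
$$\mathcal E\le\Big(\frac{2\gamma}{p'}+C\eps_K+C_K\la\Big)\mathcal E .$$
Taking first $K$ large and then $\la$ small, we conclude that $\mathcal E=0$.
\end{proof}

\end{document}
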